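\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newenvironment{pf}{\medskip\noindent{\bf Proof.}\hspace{1mm}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{On the chromatic number of graphs with no lonely color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a no-lonely-color graph if its edges can be colored so that each vertex meets at most two edges of each color and no cycle contains a color exactly once. Babai introduced this condition in 1978 in order to study minimal Cayley graphs. He conjectured that it forces bounded chromatic number, which was disproved by Davies, Hatzel and Yepremyan. We determine the true order of growth: the largest chromatic number of a no-lonely-color graph on $n$ vertices is $\Theta(\log n/(\log\log n)^2)$. This order is attained by properly edge-colored graphs of any fixed girth. As a consequence, every minimal Cayley graph of a group of order $n$ has chromatic number $O(\log n/(\log\log n)^2)$.
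\end{abstract}

\section{Introduction}\label{sec_intro}

A graph $G$ is called a \emph{no-lonely-color graph} if its edges can be labeled in such a way that every vertex meets at most two edges with the same label, and no cycle contains some label exactly once. (We speak of \emph{labels} on edges and keep the word \emph{color} for vertices.) The notion goes back to Babai \cite{babai78}, who asked how large the chromatic number of a minimal Cayley graph can be. Here a Cayley graph is \emph{minimal} if its generating set is minimal under inclusion. Label each edge of such a graph by its generator. A cycle using one generator exactly once would express that generator in terms of the others, so every minimal Cayley graph is a no-lonely-color graph. Babai conjectured that this property alone bounds the chromatic number, although he later came to expect that even minimal Cayley graphs have unbounded chromatic number \cite{babai95}. Our subject is the quantitative form of his question.

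\begin{problem}\label{main_problem}
How large can the chromatic number of a no-lonely-color graph on $n$ vertices be?
\end{problem}

Let $f(n)$ denote this maximum. One line of work has aimed at lower bounds. Garc\'ia-Marco and Knauer \cite{gk} constructed graphs of unbounded chromatic number under a weaker condition, namely that the labeling is proper and every cycle repeats some label. Davies, Hatzel and Yepremyan \cite{dhy} then disproved Babai's conjecture. They found graphs of arbitrarily large girth and chromatic number with a proper labeling in which no cycle has a lonely label. Thus $f(n)\to\infty$, but their recursive construction gives only a very slow rate of growth.

Upper bounds have come from sparsity. A graph of average degree $C\log n$, labeled with at most two edges of each label at each vertex, has a cycle with a lonely label (see Keevash, Mubayi, Sudakov and Verstra\"ete \cite{kmsv} for proper labelings, or Lemma \ref{lem_split} below). Hence $f(n)=O(\log n)$. Minimal Cayley graphs are regular and have sparse neighborhoods, so for them the theorem of Alon, Krivelevich and Sudakov \cite{aks} improves this to $O(\log n/\log\log n)$. These are the best earlier bounds that we know of. For irregular graphs, even this one factor of $\log\log n$ does not follow from general coloring theorems. Martinsson \cite{martinsson} proved that triangle-free $d$-degenerate graphs have \emph{fractional} chromatic number $O(d/\log d)$, but their chromatic number can be $d+1$. Brada\v{c}, Fox, Steiner, Sudakov and Zhang \cite{bfssz} obtained a saving when $\log n$ is much smaller than $d$, which is not the case here.

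We solve Problem \ref{main_problem} up to a constant factor. Our first result is a random construction.

\begin{theorem}\label{thm_lower}
For every integer $g\ge 3$ and all sufficiently large $n$, there is an $n$-vertex graph $G$ of girth greater than $g$ which has a proper edge labeling with no lonely label on any cycle, and satisfies
$$\chi(G)\ge \frac{\log n}{40(\log\log n)^2}.$$
\end{theorem}

Our main result shows that this is optimal. It gains two factors of $\log\log n$ over the greedy bound and makes no assumption on the degrees.

\begin{theorem}\label{thm_upper}
Every no-lonely-color graph on $n$ vertices has chromatic number $O(\log n/(\log\log n)^2)$.
\end{theorem}

Therefore $f(n)=\Theta(\log n/(\log\log n)^2)$. Equivalently, the smallest no-lonely-color graph of chromatic number $k$ has $e^{\Theta(k\log^2k)}$ vertices. We also obtain a better upper bound in Babai's original setting.

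\begin{corollary}\label{cor_cayley}
Every minimal Cayley graph of a group of order $n$ has chromatic number $O(\log n/(\log\log n)^2)$.
\end{corollary}

The graphs in Theorem \ref{thm_lower} are not constructed as Cayley graphs, and we do not claim that Corollary \ref{cor_cayley} is tight.

Section \ref{sec_lower} contains the proof of Theorem \ref{thm_lower}, and shows that Theorem \ref{thm_upper} fails under the weaker condition studied in \cite{gk}. In Section \ref{sec_structure} we find two decompositions of a no-lonely-color graph, and in Section \ref{sec_upper} we use them to prove Theorem \ref{thm_upper}. We end with some open questions. Logarithms are natural unless a base is shown.

\section{The chromatic number can be large}\label{sec_lower}

We place a random matching on every axis-parallel line of a high-dimensional grid. The analysis is a first moment and deletion argument in the manner of Erd\H{o}s \cite{erdos}.

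\medskip
\noindent\textbf{Proof of Theorem \ref{thm_lower}:}
Let $d$ be large, $q=2d^2$ and $N=q^d$. A \emph{line in direction $i$} is a set of $q$ points of $[q]^d$ which agree outside coordinate $i$. On each line choose a uniformly random perfect matching, independently for different lines. Let $G_0$ be the union of these matchings, and label each edge by its direction. This labeling is proper. A cycle cannot change a coordinate exactly once, so no cycle has a lonely label.

Let $m=\lceil 8N(\log d)/d\rceil$ and $\alpha=m/N$, and fix a set $S$ of $m$ points. Suppose a line contains $s$ points of $S$, and expose their partners one at a time. If the first $j$ of them have been matched outside $S$, then the next one is matched inside $S$ with probability at least $(s-1-j)/q$. So this line has no edge inside $S$ with probability at most $\exp(-s(s-1)/(2q))$. There are $dN/q$ lines, and the average value of $s$ is $\alpha q\ge 2$. By convexity,
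$$\PP(S\text{ is independent})\le \exp\left(-\frac{dN}{q}\cdot\frac{\alpha q(\alpha q-1)}{2q}\right)\le e^{-d\alpha m/4}\le d^{-2m}.$$
There are at most $(e/\alpha)^m\le d^m$ choices of $S$. Hence with probability $1-o(1)$ the graph $G_0$ has no independent set of size $m$.

Next fix a point $v$, and count the potential cycles through $v$ which have length $j\le g$ and use exactly $r$ directions. There are at most $d^rr^j$ choices for the sequence of directions. The last step in each direction is forced, so there are at most $q^{j-r}$ choices for the points. Each such cycle lies in $G_0$ with probability at most $(q-2g)^{-j}\le (2/q)^j$. Thus $v$ lies on a cycle of length at most $g$ with probability at most
$$\sum_{j\le g}\ \sum_{1\le r\le j}(2g)^g(d/q)^r=O_g(1/d).$$
By Markov's inequality, with probability $1-o(1)$ at most $N/2$ points lie on such cycles.

Take an outcome with both properties and delete these points. The remaining graph has girth greater than $g$ and chromatic number at least $N/(2m)\ge d/(17\log d)$. Given $n$, choose the largest $d$ with $(2d^2)^d\le n$, and add isolated vertices. Since $d=(1/2+o(1))\log n/\log\log n$, the theorem follows. \qed

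\medskip
If we only ask that each cycle repeat some label, the chromatic number can be larger by a factor of order $\log\log n$.

\begin{proposition}\label{prop_rainbow}
There are $n$-vertex graphs of chromatic number $\Omega(\log n/\log\log n)$ with a proper edge labeling in which every cycle repeats a label.
\end{proposition}

\begin{pf}
We may assume $n=2^d$ and take the vertex set $\{0,1\}^d$. For each $0\le j<d$ and each word of length $j$, the vertices with this prefix form a subcube, which the next bit divides into two halves. Join the halves by an independent uniformly random perfect matching with label $j$. The labeling is proper. Every cycle crosses at least twice between the halves of the smallest such subcube containing it, so it repeats a label.

Fix a set $S$ of size $m=\lceil 8n(\log d)/d\rceil$ and put $\alpha=m/n$. Suppose the halves of a subcube have size $h$, and $S$ has densities $\rho+\delta$ and $\rho-\delta$ in them. Then their matching has no edge inside $S$ with probability at most $\exp(-h(\rho^2-\delta^2))$. For each $j$, the average of $\rho^2$ over the subcubes is at least $\alpha^2$. By orthogonality of martingale differences, the averages of $\delta^2$ sum over $j$ to $\alpha(1-\alpha)$. So $S$ is independent with probability at most $\exp(-n(d\alpha^2-\alpha)/2)\le d^{-2m}$. A union bound over at most $d^m$ sets completes the proof.
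\end{pf}

\section{The structure of graphs with no lonely color}\label{sec_structure}

From now on $G=(V,E)$ is a no-lonely-color graph on $n$ vertices, with a fixed labeling. For a label $c$ and a vertex $v$, let $x_c(v)$ be the component containing $v$ after all edges with label $c$ are removed. We regard $x_c(v)$ as a coordinate of $v$. If the edge $uv$ has label $c$, then
\begin{equation}\label{eq_coord}
x_c(u)\ne x_c(v),\qquad\text{and}\qquad x_{c'}(u)=x_{c'}(v)\ \text{ for all } c'\ne c.
\end{equation}
Indeed, a path from $u$ to $v$ avoiding $c$ would form, together with $uv$, a cycle on which $c$ is lonely. This map into a Hamming graph is standard (see, e.g., \cite{kp}). Note also that the three edges of a triangle must have the same label. Consequently, \emph{every edge lies in at most one triangle}.

The first lemma accounts for one factor of $\log\log n$. It divides $G$ into parts on which every coordinate takes few values, with few edges between the parts.

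\begin{lemma}\label{lem_split}
For every integer $q\ge 2$ there is a partition of $V$ such that each $x_c$ takes fewer than $q$ values on each part, and the edges joining different parts can be oriented with all out-degrees at most $2\log_q n$.
\end{lemma}

\begin{pf}
Begin with the single part $V$. Suppose some part $X$ contains a nonempty set of the form $Y=\{v\in X: x_c(v)=\xi\}$ with $|Y|\le |X|/q$. Then replace $X$ by $Y$ and $X\setminus Y$, and orient the edges between them away from $Y$. By \eqref{eq_coord} all these edges have label $c$, so each vertex of $Y$ gains at most two out-edges. A vertex can belong to the set $Y$ at most $\log_q n$ times, as its part shrinks by a factor of at least $q$ each time. When no further step is possible, every value of $x_c$ that occurs on a part $X$ occurs more than $|X|/q$ times.
\end{pf}

When $q=2$, no part contains an edge. Therefore
\begin{equation}\label{eq_sparse}
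\text{every set $U\subseteq V$ spans at most $2|U|\log_2 n$ edges of $G$.}
\end{equation}

The next lemma improves on \eqref{eq_sparse} for very unbalanced pairs of sets. We prove it by showing that the number of vertices reachable from a fixed vertex grows exponentially. Fox, Huang and Sudakov \cite{fhs} use a growth estimate of this kind for graphs decomposable into large induced matchings.

\begin{lemma}\label{lem_unbalanced}
Let $t$ be a positive integer and $B\subseteq V$. Then at most $2n^{1/t}|B|$ vertices have $16t$ or more neighbors in $B$.
\end{lemma}

\begin{pf}
We may assume $B\neq\emptyset$. Let $A$ be the set of such vertices outside $B$, and put $R=|A|/|B|$. It suffices to prove $R^t\le n$, and we may assume $R\ge1$. Keep exactly $16t$ edges from each vertex of $A$ to $B$. Then repeatedly delete vertices of $A$ with degree less than $8t$ and vertices of $B$ with degree less than $8tR$. This removes fewer than $8t|A|+8tR|B|=16t|A|$ edges, so a nonempty bipartite graph survives.

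Fix a surviving vertex $v\in A$. Consider the walks of length $2t$ from $v$ in this graph whose labels are all distinct. At each step the earlier labels exclude at most $4t$ edges, so there are at least $(4t)^t(4tR)^t$ such walks. By \eqref{eq_coord}, if such a walk ends at $u$, then its set of labels is $\{c:x_c(u)\ne x_c(v)\}$. At most $(4t)^{2t}$ walks of length $2t$ from $v$ use a given set of $2t$ labels. Hence there are at least $R^t$ different endpoints.
\end{pf}

We use this to arrange the vertices in levels, in order to control the vertices of very large degree.

\begin{lemma}\label{lem_levels}
Let $k>0$, and let $H$ be a spanning subgraph of $G$ in which every set $U$ spans at most $k|U|$ edges. Let $t$ and $b$ be positive integers with $2^b\ge 6n^{1/t}$, and put $D=24\cdot 2^b\log_2 n$. Then there is a function $\lambda:V\to\{0,1,2,\ldots\}$ such that every vertex $v$ has
\begin{itemize}
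\item[(a)] at most $12k$ neighbors $u$ in $H$ with $\lambda(u)\ge\lambda(v)$;
\item[(b)] fewer than $16t$ neighbors $u$ in $G$ with $\lambda(u)>\lambda(v)+b$;
\item[(c)] at most $D$ neighbors $u$ in $G$ with $\lambda(u)\ge\lambda(v)-b$.
\end{itemize}
\end{lemma}

\begin{pf}
Start with $\lambda=0$. While some vertex violates (a), (b) or (c), choose one such vertex and raise its level by one. For each integer $j$ let $U_j=\{v:\lambda(v)\ge j\}$, and note that these sets only grow. We claim that $|U_j|\le 2^{-j}n$ for all $j$ at all times. This bounds every level by $\log_2 n$, so the process stops and the lemma follows.

The claim is trivial for $j\le 0$, and it holds at the start. Consider the first moment at which it fails. One step changes only one of the sets, so it fails for exactly one index $j\ge1$. Each $v\in U_j$ was at some time raised from level $j-1$ to level $j$. Hence $v$ now has more than $12k$ neighbors in $H$ inside $U_{j-1}$, or at least $16t$ neighbors in $U_{j+b}$, or more than $D$ neighbors in $U_{j-1-b}$. Moreover $v\in U_{j-1}\subseteq U_{j-1-b}$. We bound the three kinds of vertices using the assumption on $H$, Lemma \ref{lem_unbalanced} and \eqref{eq_sparse}, respectively. This gives
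$$|U_j|\le \frac{2k}{12k}|U_{j-1}|+2n^{1/t}|U_{j+b}|+\frac{4\log_2n}{D}|U_{j-1-b}|\le\left(\frac13+\frac13+\frac13\right)2^{-j}n,$$
a contradiction.
\end{pf}

\section{The chromatic number is $O(\log n/(\log\log n)^2)$}\label{sec_upper}

Here is the plan. Lemma \ref{lem_levels} reduces the problem to coloring a block of consecutive levels, with a few colors forbidden at each vertex. Inside a block the degrees are small enough for the local lemma. We divide the block into cells which contain only edges between different parts of Lemma \ref{lem_split}, and which are proportionally sparse. We then color most vertices with random independent sets of the cells, which gains the second factor of $\log\log n$, and repeat on the uncolored vertices. A related passage from random independent sets to proper colorings, for graphs with few vertices, is made in \cite{bfssz}.

We use three standard tools (see \cite{as, hoeffding}).
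\begin{itemize}
\item \emph{Chernoff's inequality.} A sum of independent indicators with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$.
\item \emph{Hoeffding's inequality.} A sum of $T$ independent random variables with values in $[0,h]$ exceeds its mean by at least $y>0$ with probability at most $\exp(-2y^2/(Th^2))$.
\item \emph{The local lemma.} Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $m$ of the others. If $ep(m+1)\le 1$, then with positive probability none of them occurs.
\end{itemize}

The random process in the next lemma, and its analysis by a change of measure, are due to Martinsson \cite{martinsson}. We give the proof because we need to allow a few triangles and to know that the process is local. For the first purpose we discard large weights, a device familiar from Johansson's work \cite{johansson}.

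\begin{lemma}\label{lem_process}
Let $J$ be a graph in which every edge lies in at most one triangle. Suppose $J$ has an acyclic orientation with out-degrees at most $\Delta$, where $\Delta\ge2$. Then there is a random independent set $I$, determined by independent random variables $(\omega_u)_{u\in V(J)}$, such that for every vertex $v$,
$$\PP(v\in I)\ge\frac{\log\Delta}{40\Delta}.$$
Moreover, the event $v\in I$ depends only on those $\omega_u$ for which $u$ is reachable from $v$ by a directed path, possibly of length zero.
\end{lemma}

\begin{pf}
Write $\Gamma(v)$ for the set of out-neighbors of $v$, and put $w_0=(\log\Delta)/(10\Delta)$. Process the vertices in an order in which each $v$ comes after all of $\Gamma(v)$. At the turn of $v$, set
$$w(v)=w_0\prod_{u\in\Gamma(v)}Z_u,\qquad p(v)=\begin{cases}w(v)&\text{if }w(v)\le1,\\ 0&\text{otherwise.}\end{cases}$$
Using a uniform variable $\omega_v\in(0,1)$, put $v$ in $I$ with probability $1-e^{-p(v)}$. Set $Z_v=0$ if $v\in I$, and $Z_v=e^{p(v)}$ otherwise. Thus $Z_v$ has conditional mean $1$ given the past. If an out-neighbor of $v$ is in $I$, then $w(v)=0$, so $I$ is independent. The claim about dependence is clear from the definition.

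Fix $v$, and let $\widetilde\PP$ be the probability measure with density $w(v)/w_0=\prod_{u\in\Gamma(v)}Z_u$ with respect to $\PP$. Under $\widetilde\PP$ the process follows the same rules, except that the vertices of $\Gamma(v)$ never enter $I$. In particular, the conditional mean of $Z_y$ given the past is $1$ for $y\notin\Gamma(v)$, and at most $e$ for $y\in\Gamma(v)$.

For $u\in\Gamma(v)$ we have $|\Gamma(u)\cap\Gamma(v)|\le1$, and hence $\widetilde\EE\, w(u)\le ew_0$. So $X=\sum_{u\in\Gamma(v)}p(u)$ satisfies $\widetilde\EE X\le e\Delta w_0\le 0.3\log\Delta$. Under $\widetilde\PP$ we have $w(v)=w_0e^X$. By Markov's inequality, with $\widetilde\PP$-probability at least $1/2$ we get $w(v)\le w_0\Delta^{0.6}\le1$. Since $1-e^{-x}\ge x/2$ on $[0,1]$,
$$\PP(v\in I)\ge\frac12\,\EE\, p(v)=\frac{w_0}{2}\,\widetilde\PP(w(v)\le1)\ge\frac{w_0}4,$$
as required.
\end{pf}

We now fix the parameters. Let $n$ be sufficiently large, put $L=\log n$ and $\ell=\log L$, and let
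$$q=\lceil L^{0.1}\rceil,\qquad T=\lceil L^{0.7}\rceil,\qquad t=\lceil L^{0.85}\rceil,\qquad b=\lceil\log_2(6n^{1/t})\rceil=O(L^{0.15}).$$
Apply Lemma \ref{lem_split} with this $q$, and let $H$ consist of the edges joining different parts. Then apply Lemma \ref{lem_levels} with $k=2\log_qn$ to obtain $\lambda$. We have
$$K:=12k=\Theta(L/\ell)\qquad\text{and}\qquad D=e^{O(L^{0.15})}.$$
The \emph{blocks} are the sets $W_j=\{v: jb\le\lambda(v)<(j+1)b\}$ for $j\ge0$. By Lemma \ref{lem_levels}(c), each block induces a subgraph of $G$ with maximum degree at most $D$.

For the next two lemmas, fix a block $W$, and suppose that at most $16t$ colors are \emph{forbidden} at each vertex of $W$. For $v\in U\subseteq W$ let
$$N_U(v)=\{u\in U:\ uv\in E(H),\ \lambda(u)\ge\lambda(v)\}.$$
Call $U$ \emph{$d$-light} if $|N_U(v)|\le d$ for all $v\in U$. By Lemma \ref{lem_levels}(a), the block $W$ is $K$-light. We only consider real numbers $d$ with $L/\ell^2\le d\le K$, and for these we put
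$$\Delta=\Delta(d)=\left\lceil\frac{64d}{qT}\right\rceil=L^{0.2-o(1)}.$$

\begin{lemma}\label{lem_cells}
Let $U\subseteq W$ be $d$-light. Let $P_{i,z}$, for $i\in[T]$ and $z\in\mathbb{Z}_{2q}$, be disjoint sets of colors, each of size $s\ge L^{0.19}$. Then $U$ can be partitioned into (possibly empty) cells $U_{i,z}$ such that
\begin{itemize}
\item[(i)] every edge of $G$ inside a cell belongs to $H$;
\item[(ii)] if $v\in U_{i,z}$, then at most half of the colors in $P_{i,z}$ are forbidden at $v$;
\item[(iii)] if $v\in U_{i,z}$, then $|N_U(v)\cap U_{i,z}|\le\Delta$;
\item[(iv)] for all $v\in U$ and $i\in[T]$, at most $4d/T$ vertices of $N_U(v)$ lie in $\bigcup_zU_{i,z}$.
\end{itemize}
\end{lemma}

\begin{pf}
For each $i\in[T]$, each part $X$ and each label $c$, independently choose a uniformly random injection $f_{i,X,c}$ from the set of values of $x_c$ on $X$ to $\mathbb{Z}_{2q}$. For $v\in X$ define
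$$\varphi_i(v)=\sum_cf_{i,X,c}(x_c(v)).$$
This is a random version of the usual coloring of a Cartesian product \cite{sabidussi}. By \eqref{eq_coord}, adjacent vertices in the same part have different values of $\varphi_i$.

We first show that $\varphi_i$ rarely agrees across edges of $H$. Fix $v\in U$. Split $N_U(v)$ into two sets, each joined to $v$ by edges with distinct labels, and let $M$ be one of them. Let $u\in M$ lie in the part $X$, and let $c$ be the label of $uv$. Call $f_{i,X,c}(x_c(u))$ the \emph{private term} of the pair $(i,u)$. It occurs in the sum $\varphi_i(u)$. It does not occur in $\varphi_i(v)$, since $v\notin X$. Nor does it occur in $\varphi_i(u')$ for any other $u'\in M$, since $x_c(u')=x_c(v)\neq x_c(u)$.

The private terms of different pairs $(i,u)\in[T]\times M$ belong to different injections. Condition on all values of all the injections except the private terms. The private terms are then independent, and each is uniform on a set of at least $q$ elements. Thus the events $\varphi_i(u)=\varphi_i(v)$ are conditionally independent, each with probability at most $1/q$. By Chernoff's inequality, more than $2dT/q$ of them occur with probability at most
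$$\exp\left(-\frac{dT}{3q}\right)=\exp\left(-L^{1.6-o(1)}\right)<\frac1{2n}.$$
So we can fix the injections in such a way that, for every $v\in U$, at most $4dT/q$ pairs $(i,u)\in[T]\times N_U(v)$ satisfy $\varphi_i(u)=\varphi_i(v)$.

Call an index $i$ \emph{suitable} for $v$ if at most $16d/q$ vertices $u\in N_U(v)$ satisfy $\varphi_i(u)=\varphi_i(v)$, and at most half of $P_{i,\varphi_i(v)}$ is forbidden at $v$. The first requirement fails for at most $T/4$ indices, and the second for at most $32t/s=O(L^{0.66})$ indices. Hence at least $T/2$ indices are suitable. Let each $v\in U$ independently choose a uniformly random suitable index $i$ and join the cell $U_{i,\varphi_i(v)}$. Then (i) and (ii) hold.

A vertex chooses any given index with probability at most $2/T$. Given the choice of $v$, the quantity in (iii) is a sum of independent indicators with mean at most $32d/(qT)\le\Delta/2$. Each quantity in (iv) is such a sum with mean at most $2d/T$. So (iii) or (iv) fails at $v$ with probability at most
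$$e^{-\Delta/6}+Te^{-2d/(3T)}\le\exp\left(-L^{0.2-o(1)}\right).$$
This event is determined by the choices of $v$ and its neighbors in $W$. It is therefore mutually independent of all but at most $(D+1)^2=e^{O(L^{0.15})}$ of the other such events. The local lemma completes the proof.
\end{pf}

Call a proper coloring of a subset of $W$ \emph{admissible} if no vertex receives one of its forbidden colors.

\begin{lemma}\label{lem_round}
There is an absolute constant $C$ such that the following holds for every $d$-light set $U\subseteq W$ with $L/\ell^2\le d\le K$.
\begin{itemize}
\item[(1)] Given any set of at least $Cd$ colors, $U$ has an admissible coloring with these colors.
\item[(2)] Given any set of at least $Cd/\ell$ colors, there is a $(d/2)$-light set $U'\subseteq U$ such that $U\setminus U'$ has an admissible coloring with these colors.
\end{itemize}
\end{lemma}

\begin{pf}
For (1), apply Lemma \ref{lem_cells} with $s=2(\Delta+1)$. This needs $2qTs=O(d)$ colors. Color each cell $U_{i,z}$ greedily from $P_{i,z}$, in order of decreasing level. By (i) and (iii), each vertex has at most $\Delta$ previously colored neighbors in its cell. By (ii), at least $\Delta+1$ colors of $P_{i,z}$ are not forbidden at it.

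For (2), apply Lemma \ref{lem_cells} with $s=2\lceil80\Delta/\log\Delta\rceil=L^{0.2-o(1)}$. Since $\log\Delta=\Theta(\ell)$, this needs $2qTs=O(d/\ell)$ colors.

We orient the edges inside each cell as follows. By (i) and (iii), the vertices of the cell on any one level induce a graph of maximum degree at most $\Delta$. Number them from $[\Delta+1]$ so that adjacent ones get different numbers. Direct each edge towards the higher level or, within a level, towards the higher number. This orientation is acyclic and has out-degrees at most $\Delta$. Since $W$ has at most $b$ levels, every directed path has fewer than $R=b(\Delta+1)$ edges.

For each cell $U_{i,z}$ and each color $\gamma\in P_{i,z}$, let $I_\gamma$ be the random independent set of $G[U_{i,z}]$ given by Lemma \ref{lem_process}. Use independent variables for different colors. Give a vertex $v$ the first color $\gamma$ which is not forbidden at $v$ and has $v\in I_\gamma$, if there is one. This coloring is admissible. Let $U'$ be the set of uncolored vertices. By (ii), every $u\in U$ satisfies
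$$\PP(u\in U')\le\left(1-\frac{\log\Delta}{40\Delta}\right)^{s/2}\le e^{-2}<\frac14.$$

Fix $v\in U$, and let $Y_i$ be the number of vertices of $N_U(v)\cap U'$ in $\bigcup_zU_{i,z}$. Different cells use different colors, so $Y_1,\ldots,Y_T$ are independent. By (iv) they take values in $[0,4d/T]$, and their sum has mean at most $d/4$. Hoeffding's inequality gives
$$\PP\big(|N_U(v)\cap U'|>d/2\big)\le e^{-T/128}.$$
This event is determined by the variables attached to vertices within distance $R$ of $v$ in $G[W]$. So it is mutually independent of all but at most
$$D^{2R+1}=\exp\left(O(L^{0.15}\cdot L^{0.15}\cdot L^{0.2})\right)=e^{O(L^{0.5})}$$
of the other such events. As $T\ge L^{0.7}$, the local lemma gives an outcome in which none of them occurs. In this outcome $U'$ is $(d/2)$-light.
\end{pf}

\noindent\textbf{Proof of Theorem \ref{thm_upper}:}
First consider one block $W$, with at most $16t$ colors forbidden at each vertex. Put $d_j=K/2^j$, and let $r$ be the first index with $d_r<2L/\ell^2$. Then $d_r\ge L/\ell^2$. Starting from the $K$-light set $W$, apply Lemma \ref{lem_round}(2) with $d=d_0,\ldots,d_{r-1}$ in turn, each time to the uncolored vertices and with new colors. Finish by applying Lemma \ref{lem_round}(1) with $d=d_r$, again with new colors. This gives an admissible coloring of $W$ from any prescribed palette of size
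$$P=\sum_{j<r}\lceil Cd_j/\ell\rceil+\lceil Cd_r\rceil=O(K/\ell)+O(L/\ell^2)=O(L/\ell^2).$$

Now color the blocks $W_j$ with $j$ even from one palette of size $P$, in order of decreasing $j$. If $v\in W_j$ and $u$ lies in a block that has already been colored, then $\lambda(u)\ge(j+2)b>\lambda(v)+b$. By Lemma \ref{lem_levels}(b), $v$ has fewer than $16t$ such neighbors. We forbid their colors at $v$ and color $W_j$ as above. The blocks with $j$ odd are colored in the same way from a second palette. Hence $\chi(G)\le 2P=O(\log n/(\log\log n)^2)$. \qed

\section{Concluding Remarks}\label{sec_concluding}

We have determined the largest chromatic number of an $n$-vertex no-lonely-color graph up to a constant factor. The proof of Theorem \ref{thm_lower} bounds the independence ratio of a subgraph, so the largest fractional chromatic number has the same order. Some related questions are not answered by our arguments.

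\begin{itemize}
\item Is Corollary \ref{cor_cayley} tight? Our construction makes independent choices on exponentially many lines, and the union bound over vertex sets depends on this. A minimal Cayley graph is specified by at most $\log_2n$ group elements, so a different argument would be needed.

\item What is the largest chromatic number of an $n$-vertex graph with a proper edge labeling in which every cycle repeats a label? Proposition \ref{prop_rainbow} gives $\Omega(\log n/\log\log n)$. Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{abszz} proved that such graphs have average degree $O(\log n\log\log n)$, which gives the same upper bound on the chromatic number.

\item Does $f(n)(\log\log n)^2/\log n$ tend to a limit? We have not tried to optimize the constants in either theorem.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{abszz} N. Alon, M. Buci\'c, L. Sauermann, D. Zakharov and O. Zamir, Essentially tight bounds for rainbow cycles in proper edge-colourings, \emph{Proc. London Math. Soc.} 130 (2025).

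\bibitem{aks} N. Alon, M. Krivelevich and B. Sudakov, Coloring graphs with sparse neighborhoods, \emph{J. Combin. Theory Ser. B} 77 (1999), 73--82.

\bibitem{as} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{babai78} L. Babai, Chromatic number and subgraphs of Cayley graphs, in: \emph{Theory and Applications of Graphs}, Lecture Notes in Math. 642, Springer, 1978, 10--22.

\bibitem{babai95} L. Babai, Automorphism groups, isomorphism, reconstruction, in: \emph{Handbook of Combinatorics}, Elsevier, 1995, 1447--1540.

\bibitem{bfssz} D. Brada\v{c}, J. Fox, R. Steiner, B. Sudakov and S. Zhang, Coloring small locally sparse degenerate graphs and related problems, preprint, 2026.

\bibitem{dhy} J. Davies, M. Hatzel and L. Yepremyan, Counterexample to Babai's lonely colour conjecture, preprint, 2024.

\bibitem{erdos} P. Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.

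\bibitem{fhs} J. Fox, H. Huang and B. Sudakov, On graphs decomposable into induced matchings of linear sizes, \emph{Bull. London Math. Soc.} 49 (2017), 45--57.

\bibitem{gk} I. Garc\'ia-Marco and K. Knauer, Coloring minimal Cayley graphs, \emph{European J. Combin.} 125 (2025).

\bibitem{hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{johansson} A. Johansson, Asymptotic choice number for triangle free graphs, DIMACS technical report, 1996.

\bibitem{kmsv} P. Keevash, D. Mubayi, B. Sudakov and J. Verstra\"ete, Rainbow Tur\'an problems, \emph{Combin. Probab. Comput.} 16 (2007), 109--126.

\bibitem{kp} S. Klav\v{z}ar and I. Peterin, Characterizing subgraphs of Hamming graphs, \emph{J. Graph Theory} 49 (2005), 302--312.

\bibitem{martinsson} A. Martinsson, Triangle-free $d$-degenerate graphs have small fractional chromatic number, preprint, 2025.

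\bibitem{sabidussi} G. Sabidussi, Graphs with given group and given graph-theoretical properties, \emph{Canad. J. Math.} 9 (1957), 515--525.

\end{thebibliography}

\end{document}
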